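\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=violet,citecolor=blue,urlcolor=blue]{hyperref}
\declaretheorem[name=Lemma,numberwithin=section]{lemma}
\declaretheorem[name=Theorem,sibling=lemma]{theorem}
\declaretheorem[name=Proposition,sibling=lemma]{proposition}
\declaretheorem[name=Question,sibling=lemma]{question}
\declaretheorem[name=Claim]{claim}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}
\crefname{claim}{Claim}{Claims}
\crefname{lemma}{Lemma}{Lemmas}
\crefname{theorem}{Theorem}{Theorems}
\crefname{proposition}{Proposition}{Propositions}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}
\newcommand\abs[1]{\lvert#1\rvert}
\DeclareMathOperator{\tw}{tw}

\title{A short proof of a linear bound on treewidth\\
for excluded planar minors with small components}
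\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a planar graph~$H$, let~$f(H)$ be the largest treewidth of a graph with no $H$ minor.
Gollin, Hendrey, Oum, and Reed proved that, among $n$-vertex planar graphs~$H$ whose components are trees or have bounded size, $f(H)=O(n)$ exactly when $O(n/\log n)$ of the components contain a cycle.
Their argument rests on the tight Erd\H{o}s--P\'osa theorem for planar minors, whose proof is long and uses a non-constructive kernelization theorem.
We give a short proof that needs only Menger's theorem, the duality between treewidth and brambles, and the finiteness of~$f$.
The main step is an elementary proof, with computable constants, that for fixed~$t$ every graph has~$k$ disjoint subgraphs of treewidth at least~$t$, or a set of $O(k\log k)$ vertices whose deletion leaves treewidth less than~$t$.
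\end{abstract}

\section{Introduction}

In a \emph{tree decomposition} of a graph~$G$, each vertex~$v$ is assigned a non-empty subtree~$S_v$ of a fixed tree, so that the subtrees of adjacent vertices meet.
The \emph{bag} of a node is the set of vertices whose subtrees contain that node.
The \emph{treewidth} $\tw(G)$ is the least~$w$ for which~$G$ has a tree decomposition with at most $w+1$ vertices in every bag.

Robertson and Seymour~\cite{RS1986} proved that excluding a planar graph~$H$ as a minor bounds the treewidth.
We write~$f(H)$ for the best such bound.
Complete graphs show that $f(H)\geq\abs{V(H)}-2$, and one would like to know when~$f(H)$ is linear in~$\abs{V(H)}$.
It is linear for forests~\cite{BRST1991}, and for apex forests and wheels (see~\cite{LS2015,GHOR2025,LY2025}).
For a disjoint union of~$k$ cycles, Joret and Micek~\cite{JM2026} showed that $f(H)=O(\abs{V(H)}+k\log k)$, following work in~\cite{GHOR2025,HLRW2025}.

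Graphs of large treewidth and large girth show that~$f(H)$ cannot be linear when~$H$ has too many disjoint cycles~\cite{RST1994,CHJR2019}.
Gollin, Hendrey, Oum, and Reed~\cite{GHOR2025} asked whether this is the only obstruction.
Their first theorem says that it is when the components containing cycles have bounded size.
We state it together with the upper bound that their proof gives.

\begin{restatable}[Gollin, Hendrey, Oum, and Reed~\cite{GHOR2025}]{theorem}{smallcomponents}
\label{main}
Fix a positive integer~$r$.
Let~$H$ be a planar graph on $n\geq2$ vertices in which exactly~$k$ components contain a cycle, and each of these has at most~$r$ vertices.
Then
\[
f(H)\leq n+O_r\bigl(1+k\log(k+1)\bigr).
\]
Over any class of such graphs, $f(H)=O(n)$ if and only if $k=O(n/\log n)$.
\end{restatable}

The purpose of this paper is to give a simple and complete proof of \cref{main}.
The bounds in~\cite{GHOR2025} for unions of cycles, subdivisions, twisted prisms, and the $4\times4$ grid are separate results, which we do not revisit.

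The proof in~\cite{GHOR2025} obtains the term $k\log(k+1)$ by quoting Cames van Batenburg, Huynh, Joret, and Raymond~\cite[Corollary~2.2]{CHJR2019}, and the difficulty lies in that result.
It is proved through a structural theory of packings of \emph{orchards}, combined with the kernelization theorem of Fomin, Lokshtanov, Misra, and Saurabh~\cite{FLMS2012} and a reduction theorem of Fiorini, Joret, and Wood~\cite{FJW2013}.
As noted in~\cite{CHJR2019}, that proof does not give a computable constant.
An earlier theorem of Chekuri and Chuzhoy~\cite{CC2013} has extra logarithmic factors, so it does not suffice for \cref{main}.

We prove the following form of the theorem of~\cite{CHJR2019} directly, without orchards, kernelization, or the reduction theorem.

\begin{restatable}{theorem}{packing}
\label{thm:packing}
For every positive integer~$t$ there is a computable constant~$c_t$ with the following property.
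For every positive integer~$k$, every graph~$G$ has either~$k$ vertex-disjoint subgraphs of treewidth at least~$t$, or a set~$X$ of at most $c_tk\log(k+1)$ vertices with $\tw(G-X)<t$.
\end{restatable}

The idea is to try to improve a smallest set~$X$ with $\tw(G-X)<t$.
We first enlarge~$X$ by a constant factor, so that every remaining component has boundedly many neighbours.
We then shrink the enlarged set to fewer than~$\abs{X}$ vertices, keeping the neighbourhoods bounded.
Either step can be blocked only by a clique minor of logarithmic size, and if neither is blocked then some remaining component has treewidth at least~$t$.
In every case we find a subgraph of treewidth at least~$t$ whose removal lowers the optimum by only $O(\log(2\abs{X}))$, and we repeat.

The individual tools have earlier sources.
Removing one subgraph at logarithmic cost, with the help of the small clique minors of Fiorini, Joret, Theis, and Wood~\cite{FJTW2012}, is also the plan of~\cite{CHJR2019}.
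The enlarging step is a variant of the protrusion decomposition of Kim et al.~\cite{KLPRRSS2016}.
The shrinking step uses the star contractions that Czygrinow, Ha\'n\'ckowiak, and Wawrzyniak~\cite{CHW2008} introduced for planar graphs (see also Levi and Ron~\cite{LR2015}).
Our contribution is to play these two steps against the minimality of~$X$.
We prove everything that we use from these papers.

\cref{sec:prelim} fixes notation.
\cref{sec:clique} treats graphs with no small clique minor, and \cref{sec:packing} proves \cref{thm:packing}.
In \cref{sec:main} we handle the tree components and the lower bound, and deduce \cref{main}.
\cref{sec:open} contains two questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and logarithms are to base~$2$.
We identify a component with its vertex set, and call a set of vertices \emph{connected} if it induces a connected subgraph.
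We write~$N(A)$ for the set of vertices outside~$A$ with a neighbour in~$A$, and $N[A]:=A\cup N(A)$.
An \emph{$H$-model} consists of disjoint connected \emph{branch sets}, one for each vertex of~$H$, with an edge between any two that correspond to adjacent vertices.
Its \emph{size} is the total number of vertices in the branch sets.

Two sets \emph{touch} if they intersect or are joined by an edge.
A \emph{bramble} is a family of pairwise touching connected sets, and its \emph{order} is the least number of vertices needed to meet all of them.

\begin{theorem}[Seymour and Thomas~\cite{ST1993}]\label{duality}
The largest order of a bramble in a graph~$G$ is $\tw(G)+1$.
\end{theorem}

We also need a standard property of elimination orderings.

\begin{lemma}\label{ordering}
If $\tw(G)<t$, then~$V(G)$ can be ordered so that every connected set~$C$ has fewer than~$t$ neighbours that come after all vertices of~$C$.
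\end{lemma}

\begin{proof}
Root a tree decomposition with bags of size at most~$t$, and let~$x_v$ be the node of~$S_v$ nearest to the root.
Order the vertices so that the depth of~$x_v$ is non-increasing.
If~$v$ is the last vertex of~$C$, then $\bigcup_{u\in C}S_u$ is a subtree whose top node is~$x_v$.
The subtree of a later neighbour of~$C$ meets this subtree and has a node no deeper than~$x_v$, so it contains~$x_v$.
Thus all these neighbours lie, together with~$v$, in the bag of~$x_v$.
\end{proof}

\section{Excluding a Small Clique Minor}\label{sec:clique}

In this section we show that a graph with no clique minor of logarithmic size falls into bounded pieces when a small fraction of its vertices is deleted.
The first lemma and its proof are from~\cite{FJTW2012}, with weaker constants.

\begin{lemma}[Fiorini, Joret, Theis, and Wood~\cite{FJTW2012}]\label{smallclique}
Let~$q$ be a positive integer, and let~$G$ be a non-empty graph with at most~$n$ vertices and no $K_q$-model of size at most $q^2\log n$.
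Then~$V(G)$ can be ordered so that every vertex has fewer than~$6^q$ later neighbours.
In particular, $G$ has fewer than $6^qn$ edges.
\end{lemma}

\begin{proof}
If there is no such ordering, then some subgraph has minimum degree at least~$6^q$.
We show by induction on~$q$ that a graph with at most~$n$ vertices and minimum degree at least~$6^q$ has a $K_q$-model in which every branch set has between~$2$ and $q\log n$ vertices.
For $q=1$, take an edge.

For $q\geq2$, fix an edge~$uv$.
Let~$L_j$ be the set of vertices at distance~$j$ from~$\{u,v\}$, and let $B_j:=L_0\cup\dots\cup L_j$.
Take the least~$h$ with $\abs{B_{h+1}}\leq2\abs{B_h}$, so that $h\leq\log n$.
For $0\leq j\leq h$, let~$G_j$ be the subgraph induced by $L_j\cup L_{j+1}$, without the edges inside~$L_{j+1}$.
These graphs contain all edges meeting~$B_h$, of which there are at least $6^q\abs{B_h}/2$, and their numbers of vertices sum to at most $3\abs{B_h}$.
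So some~$G_j$ has at least $6^{q-1}\abs{V(G_j)}$ edges, and hence has a subgraph of minimum degree at least~$6^{q-1}$.
Here $j\geq1$, as all vertices of~$G_0$ except~$u$ and~$v$ have degree at most~$2$.

Induction gives a $K_{q-1}$-model in~$G_j$.
Each of its branch sets contains an edge of~$G_j$, and therefore a vertex of~$L_j$.
Join one such vertex from each branch set to~$\{u,v\}$ by a shortest path.
The parts of these paths in~$B_{j-1}$, together with~$\{u,v\}$, form a further branch set with at most $2+(q-1)h\leq q\log n$ vertices.
\end{proof}

We now apply this repeatedly, contracting stars as in~\cite{CHW2008}.

\begin{lemma}\label{pieces}
For every positive integer~$q$ and every $\varepsilon>0$, there is a constant~$K$ such that for all $n\geq2$, every non-empty graph~$T$ with at most~$n$ vertices has at least one of the following.
\begin{enumerate}[label=(\arabic*)]
\item\label{out:model} A $K_q$-model of size at most $K\log n$.
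\item\label{out:set} A set~$Z$ of at most~$\varepsilon n$ vertices such that $\abs{N_T[W]}\leq K$ for every component~$W$ of~$T-Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d:=6^q$ and $\Delta:=4d/\varepsilon$, and take the least integer $m\geq0$ with $(1-\frac1{2d})^md\leq\varepsilon/2$.
Let $s_0:=1$ and $s_{i+1}:=s_i+\Delta s_i^2$, and put $K:=s_m\max\{q^2,\Delta+1\}$.
Suppose that~\ref{out:model} fails.
By \cref{smallclique}, $T$ has at most~$dn$ edges, so the set~$Z_0$ of vertices of degree more than~$\Delta$ has size at most $\varepsilon n/2$.

For $0\leq i\leq m$, we partition $T-Z_0$ into connected parts of size at most~$s_i$, with at most $(1-\frac1{2d})^idn$ edges between different parts.
For $i=0$, use singletons.
Given the partition for some $i<m$, contract its parts to obtain a graph~$Q$, and weight each edge of~$Q$ by the number of edges that it represents.
A $K_q$-model in~$Q$ of size at most $q^2\log n$ would give~\ref{out:model}.
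So by \cref{smallclique} we can order~$V(Q)$ so that each vertex has fewer than~$d$ later neighbours.

Let each vertex with a later neighbour choose one as its parent, along an edge of maximum weight.
This gives a rooted forest carrying at least a $1/d$ fraction of the total weight.
The edges joining vertices of odd depth to their parents form disjoint stars, and so do the other edges of the forest.
One of these two star forests carries at least a $1/(2d)$ fraction of the total weight.
Merge the parts in each of its stars.
Since~$Q$ has maximum degree at most~$\Delta s_i$, the new parts have size at most~$s_{i+1}$, as required.

In the last partition, at most $\varepsilon n/2$ edges join different parts.
Add one end of each to~$Z_0$ to obtain~$Z$.
Every component of~$T-Z$ has at most~$s_m$ vertices, each of degree at most~$\Delta$ in~$T$, so~\ref{out:set} holds.
\end{proof}

\section{Excluding Disjoint Subgraphs of Large Treewidth}\label{sec:packing}

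Throughout this section, $t$ is a fixed positive integer, and implicit constants depend only on~$t$.
Call a graph \emph{light} if its treewidth is less than~$t$, and \emph{heavy} otherwise.
Let~$\tau(G)$ be the least size of a set~$X$ such that $G-X$ is light.

\begin{proposition}\label{onestep}
There is a constant~$c$ such that every heavy graph~$G$ has a heavy subgraph~$G'$ with
\[
\tau(G)\leq\tau(G-V(G'))+c\log(2\tau(G)).
\]
\end{proposition}

\begin{proof}
Let $\tau:=\tau(G)\geq1$, and let~$X$ be a set of~$\tau$ vertices such that $G-X$ is light.
Put
\[
n:=(t+1)\tau,\qquad b:=(t+1)6^{t+1},\qquad D:=b+t.
\]

We first enlarge~$X$ to a set~$Y$.
Order the vertices of $G-X$ by \cref{ordering}.
Starting with $Y=X$, examine these vertices in order, skipping any that is already in~$Y$.
When we examine~$v$, let~$A_v$ be the component containing~$v$ of the subgraph induced by~$v$ and the earlier vertices not in~$Y$.
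If~$A_v$ has at least~$b$ neighbours in the current set~$Y$, then call~$v$ a \emph{centre}, and add to~$Y$ both~$v$ and all neighbours of~$A_v$ later than~$v$.
This adds at most~$t$ vertices, none of them earlier than~$v$.
From now on, $Y$ denotes the final set.

\begin{claim}\label{cl:Y}
Every component of $G-Y$ has at most~$D$ neighbours.
The sets~$A_v$ of the centres are pairwise disjoint, and each satisfies $A_v\cap Y=\{v\}$.
\end{claim}

\begin{subproof}
The status of a vertex never changes once we have passed it.
So $A_v\cap Y=\{v\}$ for each centre~$v$, and a component~$C$ of $G-Y$ with last vertex~$v$ is equal to~$A_v$.
In the latter case~$v$ is not a centre, so~$C$ has fewer than~$b$ neighbours that are in~$X$ or earlier than~$v$.
It has fewer than~$t$ others, by the choice of the ordering.

Once a centre~$u$ has been processed, all neighbours of~$A_u$ have been put in~$Y$.
For a later centre~$v$, the connected set~$A_v$ thus avoids~$N(A_u)$ and contains $v\notin A_u$.
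Hence it avoids~$A_u$.
\end{subproof}

For $S\subseteq Y$, let~$G_S$ be the subgraph induced by~$S$ and all components~$C$ of $G-Y$ with $N(C)\subseteq S$.
These are light components of $G-S$, so
\[
\tau(G)\leq\tau(G-V(G_S))+\abs{S}.
\]
It therefore suffices to find $S\subseteq Y$ such that $\abs{S}=O(\log n)$ and~$G_S$ is heavy.

Consider a family $\mathcal R=(R_y)_{y\in Y}$ of connected sets in~$G$ with $R_y\cap Y=\{y\}$ for all~$y$.
Let~$J(\mathcal R)$ be the graph on~$Y$ in which~$x$ and~$y$ are adjacent if $y\in N(R_x)$ or $x\in N(R_y)$.

\begin{claim}\label{cl:lift}
Suppose that no vertex lies in more than~$a$ members of~$\mathcal R$, and let $q:=at+1$.
If~$J(\mathcal R)$ has a $K_q$-model of size~$s$, then~$G_S$ is heavy for some $S\subseteq Y$ with $\abs{S}\leq s+D(s+q^2)$.
\end{claim}

\begin{subproof}
In~$J(\mathcal R)$, choose a spanning tree of each branch set and one edge between each pair of branch sets.
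This gives at most $s+q^2$ edges.
For each, name its ends~$x,y$ so that $y\in N(R_x)$, take an $x$--$y$ path~$P$ in~$G$ with $V(P)\setminus\{y\}\subseteq R_x$, and add $V(P)\setminus\{y\}$ to the branch set containing~$x$.
The interior of~$P$, if non-empty, lies in one component of $G-Y$.
Let~$S$ consist of the original~$s$ vertices and the neighbours of these components.
By \cref{cl:Y}, $\abs{S}\leq s+D(s+q^2)$.

The~$q$ enlarged branch sets form a bramble in~$G_S$.
No vertex lies in more than~$a$ of them, so this bramble has order at least $q/a>t$.
By \cref{duality}, $G_S$ is heavy.
\end{subproof}

Suppose first that there are at least~$\tau$ centres.
Let $R_y:=A_y$ for each centre~$y$, and $R_y:=\{y\}$ for every other $y\in Y$.
These sets are disjoint by \cref{cl:Y}.
Just after the first~$\tau$ centres were processed, the growing set had at most $\tau+t\tau=n$ vertices.
Each of these centres is adjacent in~$J(\mathcal R)$ to at least~$b$ vertices that entered~$Y$ before it.
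So~$J(\mathcal R)$ has a subgraph with at most~$n$ vertices and at least $b\tau=6^{t+1}n$ edges.
By \cref{smallclique}, it has a $K_{t+1}$-model of size $O(\log n)$, and \cref{cl:lift} with $a=1$ gives the required set~$S$.

We may thus assume that there are fewer than~$\tau$ centres, so that $\abs{Y}\leq n$.
This time, let~$R_y$ consist of~$y$ and all components of $G-Y$ adjacent to~$y$, and let $T:=J(\mathcal R)$.
Then~$T$ contains~$G[Y]$, and the neighbourhood of each component of $G-Y$ is a clique of~$T$.
By \cref{cl:Y}, no vertex lies in more than~$D$ members of~$\mathcal R$.
Apply \cref{pieces} to~$T$ with $q:=Dt+1$ and $\varepsilon:=1/(t+2)$.
In case~\ref{out:model}, we are done by \cref{cl:lift} with $a=D$.

In case~\ref{out:set}, we obtain $Z\subseteq Y$ with $\abs{Z}\leq\varepsilon n<\tau$.
By the definition of~$\tau$, the graph $G-Z$ has a heavy component~$U$.
As $G-Y$ is light, $U$ meets~$Y$.
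Consecutive vertices of~$Y$ along any path in~$G[U]$ are adjacent in~$T$, so $U\cap Y$ lies in a single component~$W$ of $T-Z$.
Let $S:=N_T[W]$, which has size $O(1)$.
Every component of $G-Y$ meeting~$U$ has a neighbour in $U\cap Y\subseteq W$.
Its neighbourhood is a clique of~$T$, and so is contained in~$S$.
Hence $U\subseteq V(G_S)$, and~$G_S$ is heavy.
\end{proof}

\packing*

\begin{proof}
Suppose that~$G$ does not have~$k$ disjoint heavy subgraphs, and let $\tau:=\tau(G)$.
We may assume that $\tau\geq1$.
Repeatedly delete the vertices of a subgraph given by \cref{onestep} until the remaining graph is light.
This takes fewer than~$k$ steps.
Deleting vertices never increases~$\tau(\cdot)$, so each step lowers it by at most $c\log(2\tau)$.
Therefore $\tau\leq ck\log(2\tau)$.
Since $\log(2\tau)\leq2\sqrt\tau$, we get $\tau\leq4c^2k^2$, and hence
\[
\tau\leq ck\log(8c^2k^2)=O(k\log(k+1)).
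\]
All constants in the argument are given by explicit recursions in~$t$.
\end{proof}

\section{Excluding a Forest Together with Small Components}\label{sec:main}

Two known facts remain, and we include their short proofs.
The first disposes of all the tree components at once.
The argument is that of Diestel~\cite{Diestel1995}, phrased in terms of brambles as in Leaf and Seymour~\cite{LS2015}.

\begin{lemma}\label{forest}
Let~$F$ be a forest on~$m$ vertices.
If $\tw(G)\geq m$, then there is $A\subseteq V(G)$ such that~$G[A]$ has an~$F$ minor and $\tw(G-A)\geq\tw(G)-m$.
\end{lemma}

\begin{proof}
By \cref{duality}, $G$ has a bramble~$\mathcal B$ of order $\tw(G)+1$.
Call a set~$A$ \emph{small} if some member of~$\mathcal B$ avoids it, and let~$\partial A$ be the set of vertices of~$A$ with a neighbour outside~$A$.
If~$A$ is small, then every member of~$\mathcal B$ meeting~$A$ meets~$\partial A$, as it is connected and touches a member avoiding~$A$.
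So
\begin{equation}\label{eq:order}
\text{the members avoiding a small set~$A$ have order at least }\tw(G)+1-\abs{\partial A}.
\end{equation}
Order~$V(F)$ so that each vertex has at most one earlier neighbour, and let~$F_j$ be induced by the first~$j$ vertices.
We find small sets $A_0,\dots,A_m$ such that
\begin{enumerate}[label=(\alph*)]
\item\label{it:a} $\abs{\partial A_j}=j$, and $\abs{\partial A}>j$ for every small set $A\supsetneq A_j$;
\item\label{it:b} $G[A_j]$ has an $F_j$-model with exactly one vertex of~$\partial A_j$ in each branch set.
\end{enumerate}
Then $A:=A_m$ is as required, by~\eqref{eq:order} and \cref{duality}.

Let~$A_0$ be a maximal small set with $\partial A_0=\emptyset$.
Given~$A_j$ with $j<m$, choose $v\notin A_j$.
If the next vertex of~$F$ has an earlier neighbour, choose~$v$ adjacent to the vertex of~$\partial A_j$ in the branch set of that neighbour.
The set $A':=A_j\cup\{v\}$ is small by~\eqref{eq:order}, so $\partial A'=\partial A_j\cup\{v\}$ by~\ref{it:a}.
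Adding the branch set~$\{v\}$ gives an $F_{j+1}$-model in~$G[A']$ with one vertex of~$\partial A'$ in each branch set.

Let~$A_{j+1}$ be a maximal small superset of~$A'$ with $\abs{\partial A_{j+1}}\leq j+1$.
It satisfies~\ref{it:a}, because~$A_j$ does.
Suppose that~$S$ separates~$A'$ from~$\partial A_{j+1}$ in~$G[A_{j+1}]$.
The union~$A''$ of~$S$ and the components of $G[A_{j+1}]-S$ meeting~$A'$ is small, contains~$A'$, and has $\partial A''\subseteq S$.
Thus $\abs{S}\geq j+1$ by~\ref{it:a}.
By Menger's theorem, $G[A_{j+1}]$ has $j+1$ disjoint paths from~$A'$ to~$\partial A_{j+1}$, each meeting~$A'$ only in its first vertex, which necessarily lies in~$\partial A'$.
Extending the branch sets along these paths gives~\ref{it:b}.
\end{proof}

The second fact gives the lower bound.
It is the usual random construction, used for this purpose by Robertson, Seymour, and Thomas~\cite{RST1994}.

\begin{lemma}\label{random}
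For every integer $w\geq2$, there is a graph of treewidth at least~$w$ with only $O(w/\log w)$ vertex-disjoint cycles.
\end{lemma}

\begin{proof}
For bounded~$w$, take~$K_{w+1}$.
For large~$w$, take~$4w$ vertices and join each pair independently with probability~$8/w$.
The probability that some two disjoint $w$-sets have no edge between them is at most $3^{4w}e^{-8w}=o(1)$.
The expected number of cycles of length~$\ell$ is at most~$32^\ell$, so the expected number of length at most $\frac1{10}\log w$ is at most~$2\sqrt w$.
Hence there is an outcome~$G$ in which any two disjoint $w$-sets touch and at most~$4\sqrt w$ cycles are this short.
It has at most $4\sqrt w+40w/\log w$ disjoint cycles.

The connected sets of size at least~$w$ form a bramble in~$G$.
If a set~$Z$ of~$w$ vertices met them all, then every component of $G-Z$ would have fewer than~$w$ vertices.
Some union of these components would then have between~$w$ and~$2w$ vertices, and it would not touch the other vertices of $G-Z$, of which there are at least~$w$.
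This is impossible, so $\tw(G)\geq w$ by \cref{duality}.
\end{proof}

\smallcomponents*

\begin{proof}
By~\cite{RS1986}, there is a positive integer~$t$, depending only on~$r$, such that every graph of treewidth at least~$t$ contains every planar graph on at most~$r$ vertices as a minor.
Let~$F$ be the union of the tree components of~$H$, and suppose that
\[
\tw(G)\geq n+t+c_tk\log(k+1).
\]
By \cref{forest}, there is a set~$A$ such that~$G[A]$ has an~$F$ minor and $\tw(G-A)\geq t+c_tk\log(k+1)$.
Deleting a vertex lowers treewidth by at most one, so \cref{thm:packing} gives~$k$ disjoint subgraphs of $G-A$ of treewidth at least~$t$.
(For $k=0$ there is nothing to find.)
These supply the remaining components of~$H$, so~$G$ has an~$H$ minor.
This proves the upper bound.
If $k=O(n/\log n)$, then $k\log(k+1)=O(n)$, and so $f(H)=O(n)$.

Conversely, suppose that $f(H)\leq cn$ for a positive integer~$c$.
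The graph given by \cref{random} for $w:=cn+1$ has an~$H$ minor, and hence has~$k$ disjoint cycles.
Therefore $k=O(w/\log w)=O(cn/\log n)$.
\end{proof}

\section{Open problems}\label{sec:open}

Our constant~$c_t$ is computable, but it grows very quickly with~$t$.
Chekuri and Chuzhoy~\cite{CC2013} obtain a polynomial dependence on~$t$ at the price of extra logarithmic factors.
The following is a version of a question in~\cite{CHJR2019}.

\begin{question}
Does \cref{thm:packing} hold with~$c_t$ bounded by a polynomial in~$t$?
\end{question}

Our proof gives every component of~$H$ that contains a cycle a subgraph of the same fixed treewidth.
It therefore does not reach the general question that motivated \cref{main}.

\begin{question}[Gollin, Hendrey, Oum, and Reed~\cite{GHOR2025}]
For $n$-vertex planar graphs~$H$ with $O(n/\log n)$ vertex-disjoint cycles and components of any size, must~$f(H)$ be $O(n)$?
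\end{question}

\end{document}
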